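\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\J}[3]{\left\{#1,#2,#3\right\}}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\er}{\mathbb R}
\newcommand{\ce}{\mathbb C}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\setsep}{;\,}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\title[The Mackey--Gleason problem for tripotents]{The Mackey--Gleason problem for tripotents and symmetries of JBW$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

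\begin{abstract}
We solve the Mackey--Gleason problem for measures on the tripotents of a JBW$^*$-triple. If the triple has no direct summand of type $I_1$, each bounded finitely additive vector measure is the sum of a bounded real linear operator and a measure depending only on the Peirce decomposition. In particular, it has a linear extension if and only if it is odd. The restriction on summands is necessary, while type $I_2$ is no longer an exception. We deduce that each orthogonality preserving order isomorphism defined on the tripotents of such a triple extends to a real linear triple isomorphism. This removes both atomicity and continuity from the Wigner type theorems of Moln\'ar and of Friedman and Peralta. The proofs are based on the theory of finite tripotents.
\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems recover the linear structure of a von Neumann algebra without a type $I_2$ summand from its projections. The first one says that a bounded function on the projections which is additive on orthogonal pairs extends to a bounded linear functional. This answer to the Mackey--Gleason problem is due to A.M. Gleason \cite{Gleason}, E. Christensen \cite{Christensen}, F.J. Yeadon \cite{Yeadon} and, in full generality, L.J. Bunce and J.D.M. Wright \cite{BW}. Its version for JBW$^*$-algebras was recently completed by G.M. Escolano, A.M. Peralta and A.R. Villena \cite{EPV}. The second one, due to H.A. Dye \cite{Dye}, says that an orthoisomorphism of projection lattices extends to a Jordan $*$-isomorphism. Both theorems fail for $2\times2$ matrices.

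In a JBW$^*$-triple $M$ the place of projections is taken by the set $\U(M)$ of tripotents, which are the partial isometries if $M$ is a von Neumann algebra. This set carries an order and an orthogonality relation, so two questions arise.
\begin{enumerate}[$(A)$]
\item Which bounded orthogonally additive functions on $\U(M)$ extend to real linear maps on $M$?
\item Is each bijection $\U(M)\to\U(N)$ preserving order and orthogonality the restriction of a real linear triple isomorphism?
\end{enumerate}

Question $(B)$ goes back to L. Moln\'ar \cite{Molnar}. He gave a positive answer for $B(H)$, $\dim H\ge3$, assuming continuity at one nonzero point. Y. Friedman and A.M. Peralta \cite{FP} extended this to atomic JBW$^*$-triples without Cartan factors of rank one, including spin factors, again under a continuity assumption. Non-atomic triples were studied by J. Hamhalter \cite{Ham}, who described morphisms of tripotents locally, by a family of Jordan $*$-homomorphisms between Peirce-$2$ subspaces. As far as we know, $(B)$ has remained open even for general von Neumann algebras. Concerning $(A)$, the results of \cite{EPV} give linearity on the self-adjoint part of a single Peirce-$2$ subspace without a type $I_2$ summand, but they do not relate different self-adjoint parts. The Gleason type theorem of C.M. Edwards and G.T. R\"uttimann \cite{ER99} concerns another object, the lattice of inner ideals.

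We answer both questions. Say that a JBW$^*$-triple is of \emph{type $I_1$} if it has a complete abelian tripotent; such a von Neumann algebra is abelian and such a Cartan factor is a Hilbert space. Assume that $M$ has no nonzero direct summand of type $I_1$. Then a bounded orthogonally additive function $\mu$ on $\U(M)$ has a bounded real linear extension if and only if $\mu(-e)=-\mu(e)$ for all $e$, and this property characterizes the triples in question (Theorem~\ref{T:gleason}). Moreover, the answer to $(B)$ is positive, with no continuity assumption (Theorem~\ref{T:wigner}). Summands of type $I_2$ are allowed, and Gleason's theorem is not used in the proofs.

Our main tool is the notion of finiteness introduced by J. Hamhalter, O.F.K. Kalenda and A.M. Peralta in \cite{HKP}. A finite tripotent in a JBW$^*$-algebra is majorized by a unitary one, so it is the mean of two unitaries. This lets us study a measure on the manifold of unitaries, where it can be differentiated. In a finite triple without unitaries the same property makes certain open sets dense, and this allows us to glue local linear extensions. Finally, the comparison of the preorders $\le_0$ and $\le_2$ from \cite{HKP} reduces $(B)$ to $(A)$.

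The paper has the following structure. The rest of this section fixes the notation and lists the results we quote. In Section~\ref{sec:movable} we split tripotents into pieces which can be moved off themselves by a symmetry. Section~\ref{sec:matrices} treats measures on symmetric $2\times2$ matrices. In Section~\ref{sec:peirce} we prove linearity on Peirce-$2$ subspaces, and Section~\ref{sec:nonunital} deals with the summands having no unitary element. The two main theorems are proved in Section~\ref{sec:final}.

\subsection{Tripotents and their Peirce-$2$ subspaces}

We use the notation of \cite{HKP}. Let $M$ be a JBW$^*$-triple, $L(a,b)x=\J abx$ and $Q(a)x=\J axa$. For $u\in\U(M)$ we denote by $M_j(u)$ and $P_j(u)$, $j=0,1,2$, the Peirce subspaces and projections. Tripotents $e,u$ are \emph{orthogonal} ($e\perp u$) if $L(e,u)=0$, and $e\le u$ if $u-e$ is a tripotent orthogonal to $e$. We write $e\le_2u$ if $e\in M_2(u)$, and $e\le_0u$ if $M_0(u)\subset M_0(e)$. The associated equivalence relations are $\sim_2$ and $\sim_0$. The first one implies the second one, and it means that the two Peirce decompositions coincide. A tripotent $u$ is \emph{complete} if $M_0(u)=\{0\}$ and \emph{unitary} if $M_2(u)=M$. Any tripotent is majorized by a complete one.

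The space $M_2(u)$ is a JBW$^*$-algebra with unit $u$, product $a\circ b=\J aub$ and involution $a^*=\J uau$. As usual, $U_ab=\J a{b^*}a$. The projections of this algebra are the tripotents $e\le u$, and its unitaries form the set
$$[u]=\{w\in\U(M)\setsep w\sim_2u\}.$$
If $M_2(u)$ is associative, $u$ is called \emph{abelian}. Each $w\in[u]$ lies in an associative unital JBW$^*$-subalgebra of $M_2(u)$, that is, in an abelian von Neumann algebra. Hence $w=\exp(ih)$ with $h$ self-adjoint, and $[u]$ is connected.

For $a\in M_2(u)$ the operators $L(u,a^*)$ and $L(u,u)$ commute by the Peirce arithmetic. By the Jordan identity this means that
\begin{equation}\label{eq:L}
L(a,u)=L(u,a^*)\qquad\mbox{on }M.
\end{equation}
In particular, if $h\in M_2(u)$ is self-adjoint, then $4L(h,u)=L(h+u,h+u)-L(h-u,h-u)$. So
$$\alpha_h=\exp(iL(h,u))$$
is a triple automorphism of $M$. It leaves $M_2(u)$ and $[u]$ invariant, and $\alpha_h(u)=\exp(ih)$.

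Any $x\in M$ is positive in $M_2(r(x))$, where $r(x)$ is its range tripotent. It is a norm limit of sums $\sum t_je_j$, where $0\le t_j\le\norm x$ and the $e_j$ are mutually orthogonal tripotents in the JBW$^*$-subtriple generated by $x$. Thus the closed unit ball is the closed convex hull of $\U(M)$.

\subsection{Finite tripotents}

A tripotent $u$ is \emph{finite} if all complete tripotents of $M_2(u)$ belong to $[u]$. The triple $M$ is \emph{finite} if all its tripotents are finite. We need the following results from \cite{HKP} (Lemma 3.2, Observation 5.3, Theorem 7.1 and Propositions 5.23, 7.5 and 7.7).

\begin{thm}\label{T:HKP}
Let $M$ be a JBW$^*$-triple.
\begin{enumerate}[$(a)$]
\item If $u$ is finite and $e\le_2u$, then $e\le w$ for some $w\in[u]$.
\item Abelian tripotents are finite. In a JBW$^*$-algebra any finite tripotent is majorized by a unitary one.
\item $M$ is triple-isomorphic to the $\ell_\infty$-sum of a JBW$^*$-algebra, a finite JBW$^*$-triple and a triple $qV$, where $q$ is a properly infinite projection in a von Neumann algebra $V$. Some summands may be absent.
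\item A JBW$^*$-algebra is triple-isomorphic to an $\ell_\infty$-sum of a finite JBW$^*$-algebra, a properly infinite von Neumann algebra and triples of the form $W_a=\{x\in W\setsep x^t=-x\}$, where $W=L^\infty(\Omega)\overline\otimes B(H)$, $\Omega$ is a probability space and $\dim H=\infty$. Again, some summands may be absent.
\item If $e\in W_a$ is a tripotent, then $ee^*=(e^*e)^t$. The sum of two orthogonal equivalent projections in $W$ equals $v^*v$ for some tripotent $v\in W_a$.
\item If $e\le_0u$, then $M$ is the sum of two complementary direct summands $I$ and $I'$ such that $P_Ie\le_2P_Iu$ and $P_{I'}u$ is complete in $I'$. Here $P_I$, $P_{I'}$ are the canonical projections.
\end{enumerate}
\end{thm}

\subsection{Measures}

Let $E$ be a JB$^*$-triple and $X$ a real Banach space. By a \emph{measure} on $E$ we mean a map $\mu:\U(E)\to X$ such that
$$\mu(e+u)=\mu(e)+\mu(u)\mbox{ whenever }e\perp u,\qquad\norm\mu=\sup_{e\in\U(E)}\norm{\mu(e)}<\infty.$$
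It is \emph{odd} if $\mu(-e)=-\mu(e)$ for all $e$, and \emph{even} if $\mu(-e)=\mu(e)$ for all $e$. Any measure is the sum of the even measure $\frac12(\mu(e)+\mu(-e))$ and the odd measure $\frac12(\mu(e)-\mu(-e))$.

\section{Movable tripotents}\label{sec:movable}

In this section we prove two decomposition lemmata. Let $p\le u$ be tripotents. We say that $p$ is \emph{movable in $M_2(u)$} if there is a symmetry $t\in M_2(u)$ such that $q=U_tp$ is orthogonal to $p$. A tripotent is \emph{movable} if it is movable in some $M_2(u)$.

A JB-algebra generated by two elements and the unit is a JC-algebra \cite[Theorem 7.2.5]{HOS}. Computing in the algebra generated by $p$ and $t$ we see that $s=2p\circ t$ satisfies
\begin{equation}\label{eq:s}
s=s^*,\quad s^2=p+q,\quad s\circ p=s\circ q=\tfrac12s,\quad U_sp=q,\quad U_sq=p.
\end{equation}
Conversely, \eqref{eq:s} implies that the symmetry $s+(u-p-q)$ exchanges $p$ and $q$.

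\begin{lemma}\label{L:halving}
Let $M$ be a JBW$^*$-triple and $u\in\U(M)$.
\begin{enumerate}[$(a)$]
\item $u$ is an orthogonal sum $p_1+p_2+p_3$, where $p_1$ and $p_2$ are exchanged by a symmetry of $M_2(u)$ and $p_3$ is abelian.
\item If $M$ has no nonzero direct summand of type $I_1$, then $p_1,p_2,p_3$ are movable in $M_2(v)$ for any complete tripotent $v\ge u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the comparison theorem \cite[Theorem 5.2.13]{HOS}. Applied to a projection $p$ in a JBW$^*$-algebra and to its complement, it gives a central projection $z$ and a symmetry $t$ such that
\begin{equation}\label{eq:comp}
U_t(z\circ p)\le z\circ(1-p),\qquad U_t((1-z)\circ(1-p))\le(1-z)\circ p.
\end{equation}

$(a)$ Take a maximal family of pairs of nonzero projections in $M_2(u)$, all of them mutually orthogonal, such that each pair is exchanged by a symmetry. Let $p_1$ and $p_2$ be the sums of the first and of the second members. Adding the elements $s$ from \eqref{eq:s} we see that $p_1$ and $p_2$ are exchanged by a symmetry. Put $p_3=u-p_1-p_2$ and apply \eqref{eq:comp} in $M_2(p_3)$ to any projection $p$. By maximality both left-hand sides vanish, so $p=p_3-z$ is central. Thus $M_2(p_3)$ is associative.

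$(b)$ Only $p=p_3$ requires an argument. Apply \eqref{eq:comp} in $M_2(v)$, whose unit we denote by $1$. The centre of $M_2(p)$ consists of the central multiples of $p$ \cite[Proposition 5.2.17]{HOS}. As $p$ is abelian, we get $U_t((1-z)\circ(1-p))=c\circ p$ for a central projection $c\le1-z$. Multiplying by $d=1-z-c$ we obtain $d\circ(1-p)=0$. Hence $d\le p$, so $d$ is an abelian central projection. Since $v$ is complete, $M_2(d)+M_1(d)$ is a direct summand of $M$ \cite[Theorem 4.2]{Horn}. It is of type $I_1$, therefore $d=0$. So the second inequality in \eqref{eq:comp} is an equality, and $U_tp\le1-p$.
\end{proof}

\begin{lemma}\label{L:three}
Any tripotent in a JBW$^*$-algebra $N$ is an orthogonal sum of three tripotents, each of which is majorized by a unitary element of $N$.
\end{lemma}

\begin{proof}
The property passes to $\ell_\infty$-sums, so we may assume that $N$ is one of the summands from Theorem~\ref{T:HKP}$(d)$. If $N$ is finite, we use Theorem~\ref{T:HKP}$(b)$. Otherwise $N=W$ or $N=W_a$, where $W$ is a properly infinite von Neumann algebra. Decompose a given tripotent as $e=e_1+e_2+e_3$ by Lemma~\ref{L:halving}$(a)$. The abelian tripotent $e_3$ is covered by Theorem~\ref{T:HKP}$(b)$.

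We have $e_2=te_1^*t$ for some $t\sim_2e$, whence $e_2^*e_2=t^*e_1e_1^*t\sim e_1e_1^*$ in $W$. So the initial and final projections of $e_1$ and $e_2$ are all equivalent, and each such projection $r$ satisfies $r\precsim1-r$. If $z$ is a central projection and $z(1-r)$ is finite, then $z$ is finite and hence zero. Thus $1-r$ is properly infinite. It is then the sum of two orthogonal projections equivalent to itself \cite[Proposition V.1.36]{Tak}, which yields $1-r\sim1$.

Let $j\in\{1,2\}$. It follows that there is a tripotent $v\in N$ with $v^*v=1-e_j^*e_j$ and $vv^*=1-e_je_j^*$. For $N=W$ this is clear, and for $N=W_a$ we use Theorem~\ref{T:HKP}$(e)$. Then $e_j+v$ is a unitary element majorizing $e_j$.
\end{proof}

\section{Symmetric matrices of order two}\label{sec:matrices}

This section shows how a measure reacts when a movable tripotent is multiplied by a phase. Since measures are only finitely additive, we need variable phases and not just scalar ones. Let $\B$ be the C$^*$-algebra of bounded Borel functions on $\er$. Let $S$ be the JB$^*$-algebra of symmetric $2\times2$ matrices over $\B$, and $e_{11}=\diag(1,0)$.

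\begin{prop}\label{P:S}
Let $\mu$ be a real-valued measure on $S$ and let $w$ run through the unitary elements of $\B$.
\begin{enumerate}[$(a)$]
\item If $\mu$ is even, then $\mu(we_{11})=\mu(e_{11})$.
\item If $\mu$ is odd, then $\mu(we_{11})=\ell(w)$ for a real linear $\ell:\B\to\er$ with $\norm\ell\le2\norm\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
By a \emph{field} we mean a bounded Borel map $x=(x_0,x_1,x_2):\er\to\er^3$. Lengths and orthogonality of fields are understood pointwise. For any two fields there is a unit field orthogonal to both. Set
$$\hat x=\begin{pmatrix}x_0+ix_1&ix_2\\ix_2&x_0-ix_1\end{pmatrix}\in S.$$
Then $\hat x\hat x^*=\hat x^*\hat x=\abs x^2\cdot1$. If $x,y$ are orthogonal unit fields, polarization shows that $e_\pm=\frac12(\hat x\pm i\hat y)$ satisfy $e_+e_-^*=e_+^*e_-=0$. As their sum is unitary, they are orthogonal tripotents.

For a unitary $\lambda\in\B$ and a unit field $a$ put $g_\lambda(a)=\mu(\lambda\hat a)$. Let $w=\xi+i\eta$ be unitary in $\B$, with $\xi,\eta$ real. Then $\xi\hat x+\eta\hat y=\bar we_++we_-$ and $\xi\hat x-\eta\hat y=we_++\bar we_-$. Therefore
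\begin{equation}\label{eq:wave}
g_\lambda(\xi x+\eta y)+g_\lambda(\xi x-\eta y)=\mu(\lambda w\hat x)+\mu(\lambda\bar w\hat x),
\end{equation}
because both sides are the sum of the four numbers $\mu(\lambda we_\pm)$, $\mu(\lambda\bar we_\pm)$.

$(a)$ For $w=i$ we get $g_\lambda(y)=\mu(i\lambda\hat x)$ whenever $x\perp y$. Hence $g_\lambda$ is a constant, say $c(\lambda)$. Now \eqref{eq:wave} reads $2c(\lambda)=c(\lambda w)+c(\lambda\bar w)$. So $(c(w^n))_n$ is a bounded arithmetic progression, and $c(w)=c(1)$. Finally, $\diag(w,1)=\lambda\hat x$, where $\lambda^2=w$ and $x=(\Re\lambda,\Im\lambda,0)$. Thus $\mu(we_{11})=c(1)-\mu(\diag(0,1))$ does not depend on $w$.

$(b)$ Fix $\lambda$ and write $g=g_\lambda$. We proceed in three steps.

{\sc Step 1:} $g(a)+g(b)$ depends only on $a+b$.

Let $a+b=a'+b'=v$. Choose a unit field $x$ orthogonal to $a-b$ and $a'-b'$ such that $v=\abs vx$. (Where $v\ne0$, the last condition implies the other two.) Put $\xi=\frac12\abs v$ and $\eta=\sqrt{1-\xi^2}$. Both pairs have the form $\xi x\pm\eta y$ for suitable unit fields $y\perp x$, and the right-hand side of \eqref{eq:wave} does not involve $y$.

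Hence the formula $H(a+b)=g(a)+g(b)$ defines an odd function $H$ on the fields of length at most $2$, and $\abs H\le2\norm\mu$.

{\sc Step 2:} For a unit field $x$ there is a linear functional $k_\lambda$ on the real part of $\B$ such that $\norm{k_\lambda}\le\norm\mu$ and $H(\xi x)=k_\lambda(\xi)$ whenever $\abs\xi\le2$.

Assume that $v\perp v'$ and $\abs{v+v'}\le2$. Choose a field $c$ orthogonal to $v$ and $v'$ with $\abs c^2=1-\frac14\abs{v+v'}^2$. The fields $a_1=c+\frac12(v+v')$, $a_2=a_1-v$ and $a_3=a_2-v'$ have length one. As $g$ is odd,
$$H(v)+H(v')=g(a_1)-g(a_2)+g(a_2)-g(a_3)=H(v+v').$$
Next we use the standard trick for orthogonally additive functions (cf. \cite{GS}). Let $\xi,\eta\ge0$ and $\xi+\eta\le2$. Take a field $z\perp x$ with $\abs z^2=\xi\eta$. Then $\xi x+z\perp\eta x-z$, so
$$H((\xi+\eta)x)=H(\xi x+z)+H(\eta x-z)=H(\xi x)+H(\eta x).$$
Being bounded and additive, the map $\xi\mapsto H(\xi x)$, $0\le\xi\le2$, extends to a linear functional $k_\lambda$. Since $\xi^+x\perp\xi^-x$, the equality $H(\xi x)=k_\lambda(\xi)$ holds whenever $\abs\xi\le2$. This also gives the norm estimate.

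{\sc Step 3:} By Step 2, \eqref{eq:wave} becomes $\mu(\lambda w\hat x)+\mu(\lambda\bar w\hat x)=2k_\lambda(\Re w)$. We add the instances of this equality for the pairs $(1,w)$ and $(i,-iw)$. As $\mu$ is odd, the result is
$$\mu(w\hat x)=k_1(\Re w)+k_i(\Im w).$$
It remains to apply this to $x=(1,0,0)$ and $x=(0,1,0)$, and to note that $2\mu(we_{11})=\mu(\diag(w,w))+\mu(\diag(w,-w))$.
\end{proof}

\begin{cor}\label{C:movable}
Let $\mu$ be a real-valued measure on a JBW$^*$-triple $M$ and let $p$ be a movable tripotent. Let $h\in M_2(p)$ be self-adjoint and let $\exp_p$ denote the exponential in $M_2(p)$.
\begin{enumerate}[$(a)$]
\item If $\mu$ is even, then $\mu(\exp_p(ih))=\mu(p)$.
\item If $\mu$ is odd, then $\abs{\mu(\exp_p(ih))-\mu(p)}\le2\norm\mu\norm h$. Moreover,
$$\mu(\lambda p)=(\Re\lambda)\mu(p)+(\Im\lambda)\mu(ip)\quad\mbox{for }\lambda\in\ce,\ \abs\lambda=1.$$
\end{enumerate}
\end{cor}

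\begin{proof}
Let $q$ and $s$ satisfy \eqref{eq:s}. Using the Borel functional calculus of $M_2(p)$, define $\pi:S\to M_2(p+q)$ by
$$\pi\begin{pmatrix}a&b\\b&c\end{pmatrix}=a(h)+2s\circ b(h)+U_s(c(h)).$$
Then $\pi$ is a Jordan $*$-homomorphism. Indeed, the JB-algebra generated by $s$ and $h+(1+\norm h)p$ contains $p$ and $h$, and it is a JC-algebra. In an associative representation $s$ identifies the corners of $p$ and $q$, so for continuous entries the assertion is just matrix multiplication. It extends to Borel entries by the separate weak$^*$ continuity of the product.

Hence $\mu\circ\pi$ is a measure on $S$ of the same parity as $\mu$. Apply Proposition~\ref{P:S} to constant functions and to the function $w$ which equals $\exp(i\tau)$ for $\abs\tau\le\norm h$ and $1$ elsewhere. Note that $\norm{w-1}\le\norm h$.
\end{proof}

\section{Measures on Peirce-$2$ subspaces}\label{sec:peirce}

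In this section and the next one $M$ is a JBW$^*$-triple with no nonzero direct summand of type $I_1$. We first remove the assumption of movability from the previous corollary.

\begin{prop}\label{P:continuity}
Let $\mu$ be a real-valued measure on $M$ and $u\in\U(M)$. If $\mu$ is even, it is constant on $[u]$. If $\mu$ is odd, it is continuous on $[u]$.
\end{prop}

\begin{proof}
Put $C=0$ in the even case and $C=4\norm\mu$ in the odd case. By Lemma~\ref{L:halving}, $u=p_1+p_2+p_3$ with $p_j$ movable. The self-adjoint part $A$ of $M_2(u)$ is the direct sum of six Peirce subspaces $A_{jk}$, $1\le j\le k\le3$, and the corresponding projections are contractive. We claim that
\begin{equation}\label{eq:piece}
\abs{\mu(\exp(ih))-\mu(u)}\le C\norm h\qquad\mbox{for }h\in A_{jk}.
\end{equation}
If $j=k$, then $\exp(ih)$ is the orthogonal sum of $\exp_{p_j}(ih)$ and $u-p_j$, so Corollary~\ref{C:movable} applies. If $j<k$, the symmetry $t=u-2p_j$ satisfies $U_th=-h$. Hence it exchanges the range projections $q_\pm$ of $h^\pm$, and these are movable. We apply Corollary~\ref{C:movable} to the first two terms of the orthogonal sum
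$$\exp(ih)=\exp_{q_+}(ih^+)+\exp_{q_-}(-ih^-)+(u-q_+-q_-).$$

Now let $h_1,\dots,h_6$ be the Peirce components of $h\in A$ and put
$$\Theta(h)=\alpha_{h_1}\alpha_{h_2}\cdots\alpha_{h_6}(u)\in[u].$$
Estimate \eqref{eq:piece} holds also for each of the measures $\mu\circ\alpha_{h_1}\cdots\alpha_{h_{n-1}}$. Using it with $h_n$ and summing over $n$, we get $\abs{\mu(\Theta(h))-\mu(u)}\le6C\norm h$.

The map $\Theta$ is smooth, $\Theta(0)=u$, and the derivative of $\Im\Theta:A\to A$ at $0$ is the identity. Further, any $w\in[u]$ with $\norm{w-u}<1$ is determined by $b=\Im w$, namely $w=(u-b^2)^{1/2}+ib$. By the inverse function theorem, $\Theta$ maps each neighbourhood of $0$ onto a neighbourhood of $u$ in $[u]$. So $\mu|_{[u]}$ is continuous at $u$, and in the even case it is constant near $u$. We conclude by observing that $u$ may be replaced by any element of the connected set $[u]$.
\end{proof}

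Let us fix an odd real-valued measure $\mu_0$ on $M$ and put
$$\mu(e)=\mu_0(e)-i\mu_0(ie),\qquad e\in\U(M).$$
This is a complex-valued measure which is continuous on each class $[u]$. By Lemma~\ref{L:halving} and Corollary~\ref{C:movable}$(b)$ we have $\mu_0(\lambda e)=\Re(\lambda\mu(e))$ for all $e$ and all complex units $\lambda$. Hence
\begin{equation}\label{eq:homog}
\mu(\lambda e)=\lambda\mu(e),\qquad m:=\norm\mu=\norm{\mu_0}.
\end{equation}

\begin{prop}\label{P:local}
For any $u\in\U(M)$ there is a bounded complex linear functional $\phi_u$ on $M_2(u)$ which coincides with $\mu$ on all tripotents of $M_2(u)$.
\end{prop}

\begin{proof}
{\sc Step 1:} Associative subalgebras.

Let $v\in[u]$ and let $B$ be an associative unital JBW$^*$-subalgebra of $M_2(v)$. If $p_1,\dots,p_n$ are orthogonal projections in $B$, then \eqref{eq:homog} gives $\sum\abs{\mu(p_j)}=\mu(\sum\lambda_jp_j)\le m$ for suitable complex units $\lambda_j$. So integration yields a functional $\ell_B\in B^*$ with $\norm{\ell_B}\le m$ which equals $\mu$ on the projections of $B$. By \eqref{eq:homog} it equals $\mu$ on the unitaries with finite spectrum, and by continuity on all unitaries of $B$. Since any $w\in[u]$ lies in such a subalgebra, we obtain
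\begin{equation}\label{eq:lip}
\abs{\mu(w)-\mu(v)}\le m\norm{w-v},\qquad v,w\in[u].
\end{equation}

{\sc Step 2:} Additivity.

For a self-adjoint $h\in M_2(u)$ put $\rho(h)=\ell_B(h)$, where $B$ is any associative unital JBW$^*$-subalgebra of $M_2(u)$ containing $h$. This does not depend on $B$. The function $\rho$ is real homogeneous, $\abs{\rho(h)}\le m\norm h$ and
\begin{equation}\label{eq:deriv}
\mu(\exp(i\tau h))=\mu(u)+i\tau\rho(h)+O(\tau^2)\qquad(\tau\to0).
\end{equation}
Let $k$ be another self-adjoint element. Step 1 applies also to the measure $\mu\circ\alpha_{\tau k}$; denote by $\ell_B^\tau$ the resulting functional on $B$. For each unitary $w\in B$, \eqref{eq:lip} gives
$$\abs{\ell_B^\tau(w)-\ell_B(w)}=\abs{\mu(\alpha_{\tau k}w)-\mu(w)}\le m\norm{\alpha_{\tau k}-\operatorname{id}}.$$
The unit ball of $B$ is the closed convex hull of its unitaries, so $\norm{\ell_B^\tau-\ell_B}=O(\tau)$. Put $w_\tau=\alpha_{\tau k}(\exp(i\tau h))$. Then
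$$\mu(w_\tau)-\mu(\exp(i\tau k))=\ell^\tau_B(\exp(i\tau h)-u)=i\tau\rho(h)+O(\tau^2).$$
On the other hand, $\norm{w_\tau-\exp(i\tau(h+k))}=O(\tau^2)$. Using \eqref{eq:lip} and \eqref{eq:deriv} we deduce that $\rho(h+k)=\rho(h)+\rho(k)$.

{\sc Step 3:} Passage to arbitrary tripotents.

Let $\phi_u$ be the complex linear extension of $\rho$. It extends each $\ell_B$ with $B$ as in Step 2, so $\phi_u=\mu$ on $[u]$. If $e\le w\in[u]$, then $w'=e-(w-e)$ belongs to $[u]$ and
$$2\mu(e)=\mu(w)+\mu(w')=\phi_u(w+w')=2\phi_u(e).$$
By Lemma~\ref{L:three} any tripotent in $M_2(u)$ is an orthogonal sum of three such $e$.
\end{proof}

Clearly $\norm{\phi_u}\le m$. If $x\in M_2(u)\cap M_2(v)$, then $x$ is in the closed span of the tripotents from this intersection, so $\phi_u(x)=\phi_v(x)$. Therefore the formula
\begin{equation}\label{eq:f}
f(x)=\phi_u(x)\qquad(u\in\U(M),\ x\in M_2(u))
\end{equation}
defines a function on the whole of $M$. It extends $\mu$, it is linear on each Peirce-$2$ subspace, and $\abs{f(x)}\le m\norm x$.

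\section{Triples without a unitary element}\label{sec:nonunital}

If $M$ is a JBW$^*$-algebra, the function $f$ from \eqref{eq:f} is linear by Proposition~\ref{P:local}. We now treat the two remaining summands from Theorem~\ref{T:HKP}$(c)$.

\subsection{The properly infinite case}

Here the Peirce-$2$ subspaces are upward directed, a fact already exploited in \cite{HKPP}.

\begin{prop}\label{P:infinite}
If $M=qV$ for a properly infinite projection $q$ in a von Neumann algebra $V$, then $f$ is linear.
\end{prop}

\begin{proof}
Let $x,y\in M$ and let $r$ be the supremum of $q$ and of the right supports of $x$ and $y$. By Kaplansky's formula \cite[Proposition V.1.6]{Tak}, $r$ is the sum of three orthogonal projections, each equivalent to a subprojection of $q$. Since $q$ is properly infinite and $q\le r$, we get $r\sim q$. If $vv^*=q$ and $v^*v=r$, then $v\in M$ and $x,y\in qVr=M_2(v)$.
\end{proof}

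\subsection{The finite case}

In a finite triple two elements need not lie in a common Peirce-$2$ subspace. We therefore compare the Peirce-$2$ subspaces which are graphs over a fixed one. The first lemma does not use finiteness.

\begin{lemma}\label{L:chart}
Let $u\in M$ be a complete tripotent and
$$O_u=\{x\in M\setsep P_2(u)x\mbox{ is invertible in }M_2(u)\}.$$
There is $\psi_u\in M^*$ which coincides with $f$ on $M_2(u)\cup O_u$.
\end{lemma}

\begin{proof}
Put $N=M_2(u)$ and $Y=M_1(u)$, so that $M=N\oplus Y$. For $a\in N$ define an operator on $Y$ by $R_ay=2\J auy$. Since $\J uyu=0$, the Jordan identity gives $\J yu{\J aua}=2\J{\J yua}ua$. Thus $R_{a^2}=R_a^2$, and we recover the well-known fact that $a\mapsto R_a$ is a unital Jordan homomorphism.

By \eqref{eq:L} and completeness of $u$ we have $Q(u+y)a^*=a+R_ay$ for $a\in N$, $y\in Y$. This element belongs to $M_2(r(u+y))$. Hence, for each $y\in Y$,
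$$\Lambda_y(a)=f(a+R_ay),\qquad a\in N,$$
is a bounded complex linear functional on $N$.

{\sc Step 1:} If $p$ is movable in $N$, then $y\mapsto f(p+y)-f(p)$ is additive on $R_pY$.

Take $q,s\in N$ satisfying \eqref{eq:s}. Then $R_p,R_q$ are idempotents with $R_pR_q=R_qR_p=0$. Moreover, $R_s^2=R_p+R_q$ and $R_sR_p=R_qR_s$. For $y_1,y_2\in R_pY$ put $y=y_1+R_sy_2$, and let $p_\pm=\frac12(p+q\pm s)$. We get
$$R_py=y_1,\qquad R_qy=R_sy_2,\qquad R_{p_\pm}y=\tfrac12(\operatorname{id}\pm R_s)(y_1\pm y_2).$$
So the equality $\Lambda_y(p)+\Lambda_y(q)=\Lambda_y(p_+)+\Lambda_y(p_-)$ has the form
$$F(y_1)+G(y_2)=G_+(y_1+y_2)+G_-(y_1-y_2),$$
where $F(y_1)=f(p+y_1)$ and $G,G_\pm$ are some functions on $R_pY$. This is a classical functional equation. Taking differences in $(y_1,y_2)$ with increments $(h,h)$ and $(k,-k)$ annihilates its right-hand side. Hence
$$c(h,k)=F(y_1+h+k)-F(y_1+h)-F(y_1+k)+F(y_1)$$
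does not depend on $y_1$, and so it is additive in $h$ and in $k$. As $\abs{F(y)}\le m(1+\norm y)$, we have $n^2c(h,k)=c(nh,nk)=O(n)$. Thus $c=0$.

{\sc Step 2:} The function $\ell(y)=f(u+y)-f(u)$ is real linear and bounded on the unit ball of $Y$. Moreover,
\begin{equation}\label{eq:sa}
\Lambda_y(a)=f(a)+\ell(R_ay)\qquad\mbox{for }y\in Y,\ a=a^*\in N.
\end{equation}

By Lemma~\ref{L:halving}, $u=p_1+p_2+p_3$ with $p_j$ movable in $N$. Then
$$\ell(y)=\Lambda_y(u)-\Lambda_0(u)=\sum_{j=1}^3\bigl(f(p_j+R_{p_j}y)-f(p_j)\bigr)$$
is additive by Step 1. It is bounded on the unit ball, hence real linear. If $p\in N$ is any projection, we apply $\Lambda_{R_py}$ to $u=p+(u-p)$ and obtain $f(u+R_py)=\Lambda_y(p)+f(u-p)$. This is \eqref{eq:sa} for $a=p$. The general case follows by linearity and continuity in $a$.

{\sc Step 3:} $\ell$ is complex linear.

Write $\ell=\ell'+\ell''$, where $\ell'$ is complex linear and $\ell''$ is conjugate linear. Since $\Lambda_y$ is complex linear, \eqref{eq:sa} yields
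\begin{equation}\label{eq:all}
f(a+R_ay)=f(a)+\ell'(R_ay)+\ell''(R_{a^*}y),\qquad a\in N,\ y\in Y.
\end{equation}
In particular, $R_ay=0$ implies $\ell''(R_{a^*}y)=0$. If $a^2=0$, then $R_a^2=R_{a^*}^2=0$. Hence $\ell''R_{a^*}R_a=\ell''R_aR_{a^*}=0$, and so $\ell''R_{a\circ a^*}=0$. For $p,q,s$ as in Step 1 the element $a=p-q+is$ satisfies $a^2=0$ and $a\circ a^*=2(p+q)$. Thus $\ell''R_p=\ell''(R_p+R_q)R_p=0$. Summing over $p=p_1,p_2,p_3$ we get $\ell''=0$.

\smallskip

To finish, put $\psi_u=\phi_u\circ P_2(u)+\ell\circ P_1(u)$. By \eqref{eq:all} it coincides with $f$ at all points $a+R_ay$, in particular on $N$. If $a$ has an inverse $b$ in $N$, then $U_a(b^2)=u$. So $R_aR_b^2R_a=\operatorname{id}$ and $R_a$ is onto. Hence each point of $O_u$ is of the form $a+R_ay$.
\end{proof}

\begin{prop}\label{P:finite}
If $M$ is finite, then $f$ is linear.
\end{prop}

\begin{proof}
Let $u$ be a complete tripotent. The set $O_u$ is open, and we claim that it is dense. Let $a\in M_2(u)$. By Theorem~\ref{T:HKP}$(a)$ there is $w\in[u]$ with $r(a)\le w$. Then $a$ is positive in $M_2(w)$, so $a+\varepsilon w$ is invertible in $M_2(w)$ for each $\varepsilon>0$. Invertibility means that $Q(a+\varepsilon w)$ is bijective on $M_2(w)=M_2(u)$, so it does not depend on the choice of the unit. This proves the claim.

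If $v$ is another complete tripotent, then $\psi_u=f=\psi_v$ on the nonempty open set $O_u\cap O_v$. Hence $\psi_u=\psi_v$, and $f=\psi_u$ on $M_2(v)$. The subspaces $M_2(v)$ cover $M$, therefore $f=\psi_u$.
\end{proof}

\section{Synthesis and application to order isomorphisms}\label{sec:final}

\subsection{Linear extensions of measures}

We are ready to answer question $(A)$.

\begin{thm}\label{T:gleason}
Let $M$ be a JBW$^*$-triple. The following assertions are equivalent.
\begin{enumerate}[$(i)$]
\item $M$ has no nonzero direct summand of type $I_1$.
\item Any measure $\mu$ on $M$ with values in a real Banach space $X$ has the form
$$\mu(e)=Te+\nu(e),\qquad e\in\U(M),$$
where $T:M\to X$ is real linear with $\norm T\le\norm\mu$, and $\nu$ is a measure such that $\nu(e)=\nu(u)$ whenever $e\sim_2u$.
\item Any odd measure on $M$ with values in a real Banach space extends to a bounded real linear operator on $M$.
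\item Any odd real-valued measure on $M$ extends to a real linear functional on $M$.
\end{enumerate}
The decomposition in $(ii)$ is unique.
\end{thm}

\begin{proof}
Since $-e\sim_2e$, the measure $\nu$ in $(ii)$ must be the even part of $\mu$. This proves the uniqueness and $(ii)\Rightarrow(iii)$. The implication $(iii)\Rightarrow(iv)$ is trivial.

$(i)\Rightarrow(ii)$ Let $\mu_0$ be an odd real-valued measure. Decompose $M$ as in Theorem~\ref{T:HKP}$(c)$. Each of the three summands satisfies $(i)$, and a tripotent is the orthogonal sum of its three components. So Propositions~\ref{P:local}, \ref{P:infinite} and~\ref{P:finite} provide a bounded real linear extension of $\mu_0$. Its norm is $\norm{\mu_0}$, as the unit ball is the closed convex hull of $\U(M)$.

The vector case follows by the Hahn--Banach theorem, as in \cite{BW}. Let $\nu$ and $\mu'$ be the even and odd parts of $\mu$, and compose them with elements of $X^*$. By Proposition~\ref{P:continuity}, $\nu$ is constant on each class $[u]$. By the previous paragraph,
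$$\Bigl\|\sum_jt_j\mu'(e_j)\Bigr\|\le\norm\mu\Bigl\|\sum_jt_je_j\Bigr\|$$
for all finite families $t_j\in\er$, $e_j\in\U(M)$. Hence $\mu'$ extends to the required operator $T$.

$(iv)\Rightarrow(i)$ Let $I$ be a nonzero direct summand with a complete abelian tripotent $z$. Fix a character $\chi$ of the abelian C$^*$-algebra $M_2(z)$ and put $\phi=\chi\circ P_2(z)$. We claim that $\phi(e)\phi(e')=0$ whenever $e\perp e'$. We may assume that $e,e'\in I$. Then $e=a+y$ and $e'=b+y'$ with $a,b\in M_2(z)$ and $y,y'\in M_1(z)$. By the Peirce arithmetic,
$$0=P_2(z)\J e{e'}a=a^2b^*+\J y{y'}a,\qquad 0=P_2(z)\J e{e'}e=a^2b^*+2\J y{y'}a.$$
So $a^2b^*=0$, which proves the claim. It follows that $\mu(e)=\Re(\phi(e)^3)$ is an odd measure. It has no real linear extension, because $\mu(\lambda z)=\Re(\lambda^3)$ for all complex units $\lambda$.
\end{proof}

\begin{remark}
\begin{enumerate}[$(1)$]
\item The theorem applies to every von Neumann algebra without an abelian summand, including the $2\times2$ matrices. Thus the classical non-linear measures on the projections of this algebra cannot be extended to odd measures on its partial isometries.
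\item The term $\nu$ does occur, as witnessed by the measure $e\mapsto L(e,e)$. We do not describe the even measures any further.
\end{enumerate}
\end{remark}

\subsection{Order isomorphisms}

Question $(B)$ is answered by the following theorem.

\begin{thm}\label{T:wigner}
Let $M$ and $N$ be JBW$^*$-triples such that $M$ has no nonzero direct summand of type $I_1$. Let $\Phi:\U(M)\to\U(N)$ be a bijection preserving the order in both directions. The following assertions are equivalent.
\begin{enumerate}[$(i)$]
\item $\Phi(e)\perp\Phi(u)$ whenever $e\perp u$.
\item $\Phi(-e)=-\Phi(e)$ for all $e\in\U(M)$.
\item $\Phi$ extends to a real linear isometry $T$ of $M$ onto $N$.
\end{enumerate}
In this case $T$ is unique and preserves triple products. Moreover, $M$ is the sum of two direct summands such that $T$ is complex linear on one of them and conjugate linear on the other.
\end{thm}

\begin{proof}
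The implication $(iii)\Rightarrow(ii)$ is trivial.

$(ii)\Rightarrow(i)$ It suffices to show that, in any JBW$^*$-triple, $e\perp u$ if and only if each of the sets $\{e,u\}$ and $\{e,-u\}$ has an upper bound. If $e\perp u$, take $e\pm u$. Conversely, if $e,u\le w$, then $\J eue$ is the element $U_eu$ computed in $M_2(w)$, so it is positive in $M_2(e)$. For the same reason $-\J eue$ is positive in $M_2(e)$. Hence $U_eu=0$, which means that the projections $e$ and $u$ are orthogonal.

$(i)\Rightarrow(iii)$ We start with two observations from \cite{FP}. The sum of two orthogonal tripotents is their least upper bound, so $\Phi$ is an $N$-valued measure. Further, $\Phi^{-1}$ preserves orthogonality as well. Indeed, let $\Phi(e)\perp\Phi(u)$ and $w=\Phi^{-1}(\Phi(e)+\Phi(u))$. Then $w\ge e$ and $\Phi(w-e)=\Phi(u)$, so $u=w-e\perp e$. A Peirce-$0$ subspace is the closed span of its tripotents, therefore $\Phi$ preserves $\sim_0$ in both directions.

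Write $\Phi=T+\nu$ as in Theorem~\ref{T:gleason}. We are going to show that $\nu=0$. Let $p$ be movable and let $q,s$ satisfy \eqref{eq:s}. Then $p\perp q$ and $p=\J sqs$. Hence
\begin{equation}\label{eq:hom}
\pi(q)=0\Longrightarrow\pi(p)=0\quad\mbox{for any triple homomorphism }\pi\mbox{ on }M.
\end{equation}
If $I$ is a direct summand and $P_Ip$ is complete in $I$, then $P_Iq=0$. So $P_Ip=0$, and thus $I=\{0\}$. The same conclusion holds for any $w\sim_0p$ in place of $p$, because $I\cap M_0(w)=I\cap M_0(p)$. Now Theorem~\ref{T:HKP}$(f)$, applied to $w\le_0p$ and to $p\le_0w$, shows that $w\sim_2p$. Thus $[p]$ is exactly the $\sim_0$-class of $p$.

It follows that $\Phi([p])$ is the $\sim_0$-class of $\Phi(p)$, so it is symmetric with respect to $0$. On the other hand, $\Phi([p])=\nu(p)+T([p])$ is symmetric with respect to $\nu(p)$. A nonempty bounded set has at most one centre of symmetry, hence $\nu(p)=0$. By Lemma~\ref{L:halving} we get $\nu=0$.

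So $T$ extends $\Phi$. If $e_1,\dots,e_n$ are nonzero orthogonal tripotents and $t_j\in\er$, then $\sum t_je_j$ and $\sum t_j\Phi(e_j)$ both have norm $\max\abs{t_j}$. Such sums are dense, so $T$ is an isometry and is uniquely determined. Its range is closed and contains $\U(N)$, hence $T$ is onto.

By a theorem of T. Dang \cite[Theorem 3.1]{Dang}, the remaining statements hold for any surjective real linear isometry, provided that $M^{**}$ has no Cartan factor of rank one as a direct summand. To verify this condition, let $\pi$ be a triple homomorphism from $M$ into such a factor. For $p,q$ as above one of the orthogonal tripotents $\pi(p)$, $\pi(q)$ is zero, so $\pi(p)=0$ by \eqref{eq:hom}. By Lemma~\ref{L:halving} we get $\pi=0$. As $M$ is weak$^*$ dense in $M^{**}$, no such summand exists.
\end{proof}

The assumption on $M$ cannot be omitted: for $M=N=\ce$ any odd permutation of the unit circle satisfies $(i)$ and $(ii)$.

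By \cite{ER88}, the map sending $e$ to the set of all $e+x$ with $x\in M_0(e)$, $\norm x\le1$, is an order anti-isomorphism of $\U(M)$ onto the set of nonempty weak$^*$-closed faces of the closed unit ball. So the theorem has the following geometric form.

\begin{cor}
Let $M$ and $N$ be as in Theorem~\ref{T:wigner}. Let $\Psi$ be a bijection between the sets of nonempty weak$^*$-closed faces of their closed unit balls which preserves inclusion in both directions and satisfies $\Psi(-F)=-\Psi(F)$. Then there is a unique surjective real linear isometry $T:M\to N$ such that $\Psi(F)=T(F)$ for all $F$.
\end{cor}

Friedman and Peralta \cite{FP} asked whether condition $(i)$ of Theorem~\ref{T:wigner} is automatic for Cartan factors of rank at least two. For matrix algebras, order automorphisms are studied without this condition in \cite{JJ}. We close with an instance of the known action of M\"obius transformations on tripotents (cf. \cite{KS}), which shows that the condition cannot be dropped.

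\begin{example}
Let $W\subset B(H)$ be a nonzero von Neumann algebra without an abelian summand. The map $e\mapsto\{(\xi,e\xi)\setsep\xi\in e^*eH\}$ is an order isomorphism of $\U(W)$ onto the set of closed $W'$-invariant subspaces of $H\oplus H$ on which the form $\norm\xi^2-\norm\eta^2$ vanishes. The invertible operator
$$(\xi,\eta)\mapsto(2\xi+\sqrt3\eta,\sqrt3\xi+2\eta)$$
preserves this form and commutes with $W'$. Hence it induces an order automorphism $\Phi$ of $\U(W)$. Since $\Phi(\pm i1)=\frac17(4\sqrt3\pm i)1$, the map $\Phi$ is not odd. By Theorem~\ref{T:wigner} it does not preserve orthogonality.
\end{example}

\end{document}
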